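\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{propo}[equation]{Proposition}
\newtheorem{corol}[equation]{Corollary}
\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[equation]{Remark}
\newtheorem{oppro}[equation]{Open Problems}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\copr}{\varDelta}
\newcommand{\ndN}{\mathbb{N}}
\newcommand{\ndZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\uot}{\mathbin{\underline{\otimes}}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\mul}{\mathrm{m}}
\newcommand{\bfi}{\mathbf{k}}
\newcommand{\bn}[1]{\mathbf{#1}}
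\newcommand{\yd}{{}^{H_0}_{H_0}\mathcal{YD}}
\newcommand{\YD}{Yetter--Drinfel'd }

\title[Factorizations into Nichols algebras]{On factorizations of graded Hopf algebras into Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the factorization theorem of Gra\~na and Heckenberger. Every connected graded Hopf algebra of \YD modules with finite dimensional components factorizes into subquotients which are Nichols algebras of irreducible modules, and these are unique up to order. The factorization by Lyndon words extends to block triangular braidings. The Lyndon factors of a Nichols algebra are Nichols algebras if the generating module is semisimple and only finitely many factors are nontrivial. Neither hypothesis can be omitted.
\end{abstract}
\maketitle

\section{Introduction}

Connected graded Hopf algebras $R$ in the category of \YD modules over a Hopf algebra $H_0$ appear whenever a filtered Hopf algebra is replaced by its associated graded one. Assume that $R$ is generated by its degree one part $V=V_{\bn 1}\oplus\dots\oplus V_{\bn d}$. Extending the PBW theorem of Kharchenko \cite{Kh}, Gra\~na and Heckenberger \cite[Thms.~3.12, 3.19]{GH} showed that $R$ is, as a graded vector space, an ordered tensor product of subquotients $Q_u$ indexed by Lyndon words. Each $Q_u$ is a braided Hopf algebra which projects onto a Nichols algebra. They asked three questions \cite[3.21]{GH}. Are the $Q_u$ Nichols algebras if $R$ is one? Is there a version which includes the PBW basis of Ufer \cite{Uf} for triangular braidings? What can be said about arbitrary Hopf algebras? We answer the first two questions, and the third for finite dimensional Hopf algebras not generated by their coradical.

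Our main result is Theorem~\ref{th:chain}. It applies to every $R$ with finite dimensional components, and assumes neither generation in degree one nor semisimplicity. Any chain of graded right coideal subalgebras, in particular the one in \cite{GH}, can be refined to a chain whose factors \emph{are} Nichols algebras of irreducible modules. These factors do not depend on the chain, and the algebra $R$ degenerates to their braided tensor product.

The closest earlier results are due to Heckenberger and Schneider. If all tensor powers of $V$ are semisimple, they decompose the Nichols algebra $\cB(V)$, as a graded \YD module, into Nichols algebras of irreducible modules, and prove uniqueness \cite[Thm.~4.5, Lemma~4.7]{HS10}. If $V$ is semisimple with finite Weyl groupoid, they realize the decomposition by coideal subalgebras \cite{HS13a}; see \cite{Li} for coquasi-Hopf algebras. Ordinary connected Hopf algebras and their coideal subalgebras are treated in \cite{ZSL,Zh}. The model for our degeneration is the filtration of De Concini and Kac \cite{DK}.

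Theorem~\ref{th:lyn} answers the second question. It allows block triangular braidings and generators of any degree. Its proof uses no brackets and rests on Radford's determination of the largest word in a shuffle product \cite{Ra}. For quantum groups this use of shuffles goes back to Rosso and Leclerc, see \cite{Le}.

The answer to the first question depends on $V$. By Theorem~\ref{th:yes} it is positive if $V$ is semisimple and only finitely many $Q_u$ are nontrivial. This was noted in \cite{GH} for diagonal braidings, and our proof relies on the reflection theory of \cite{AHS,HS13b,HS20}. By Theorem~\ref{th:no} it is negative in general, even for finite dimensional Nichols algebras over finite abelian groups, in every positive characteristic.

We work over an arbitrary field $\bfi$, and the antipode of $H_0$ is bijective. Products, coproducts, braidings and the flip are denoted by $\mul$, $\copr$, $c$ and $\tau$, and $\uot$ is the braided tensor product of algebras. Gradings are by $\ndN_0$ unless stated otherwise, and $\eta$ is the Hilbert series. A graded algebra $R=\oplus_nR(n)$ is \emph{connected} if $R(0)=\bfi$, and then $R^+=\oplus_{n>0}R(n)$.

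Two general facts will be used repeatedly. Let $R$ be a connected graded Hopf algebra in $\yd$. A \emph{coideal subalgebra} is a graded subalgebra $E\subseteq R$ in $\yd$ with $\copr(E)\subseteq E\ot R$. A \emph{Hopf quotient} of $E$ is a surjection $\pi:E\to Q$ of graded algebras in $\yd$, where $Q$ is a connected graded Hopf algebra, such that $\varrho=(\pi\ot\id)\copr|_E$ satisfies
$$\varrho(E)\subseteq Q\ot E,\qquad(\id\ot\pi)\varrho=\copr_Q\pi.$$
For a graded Hopf subalgebra $P\subseteq Q$ in $\yd$ put $E_P=\varrho^{-1}(P\ot E)$. We call $E_\bfi=\{y\in E\,|\,\varrho(y)=1\ot y\}$ the algebra of \emph{coinvariants}. The first fact is a braided form of an argument of Milnor and Moore \cite[\S4]{MM}; compare \cite{HSf}.

\begin{propo}\label{pr:quot}
Let $\pi:E\to Q$ be a Hopf quotient with coinvariants $K$, and let $s$ be a graded linear section of $\pi$. Each $E_P$ is a coideal subalgebra, isomorphic to $P\ot K$ as a graded vector space. The map $Q\ot K\to E$, $q\ot y\mapsto s(q)y$, is bijective, and
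\begin{equation}\label{eq:top}
\varrho(s(q)y)\in q\ot y+\sum_{i<n}Q(i)\ot E\qquad\text{for }q\in Q(n),\ y\in K.
\end{equation}
Moreover, $\ker\pi=EK^+=K^+E$.
\end{propo}

\begin{proof}
The map $\varrho:E\to Q\uot E$ is an algebra map in $\yd$. By coassociativity it is a $Q$-comodule structure and satisfies $(\varrho\ot\id)\copr=(\id\ot\copr)\varrho$. Hence $E_P$ is a coideal subalgebra. For $x\in E$ and $y\in K$ one has
\begin{equation}\label{eq:lin}
\varrho(xy)=\varrho(x)(1\ot y).
\end{equation}
The component of $\varrho(s(q))$ in $Q(n)\ot E$ is $q\ot1$, which gives \eqref{eq:top}.

Choose a graded linear projection $p:E\to K$ and put $f=(\id\ot p)\varrho:E\to Q\ot K$. This map is $Q$-colinear. A nonzero homogeneous element of least degree in $\ker f$ would be coinvariant, but $f(y)=1\ot y$ on $K$. So $f$ is injective. By \eqref{eq:top}, the map $q\ot y\mapsto f(s(q)y)$ is unitriangular. Thus both $f$ and $q\ot y\mapsto s(q)y$ are bijective, and colinearity gives $f(E_P)=P\ot K$.

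Similarly $f(ys(q))$ equals $c(y\ot q)$ up to terms of lower degree in $Q$, so that $E=Ks(Q)$. Since $\pi(K^+)=0$, the last claim follows.
\end{proof}

The second fact is the mechanism behind \cite[Prop.~1.1, Thm.~3.19]{GH}.

\begin{propo}\label{pr:ext}
Let $C$ be a coideal subalgebra and let $X\subseteq R(n)$, $n\ge1$, be a subobject with $\copr(x)\in x\ot1+1\ot x+C^+\ot R$ for all $x\in X$. Then $C$ and $X$ generate a coideal subalgebra $E$, and $Q=E/EC^+E$ is a Hopf quotient of $E$. The image of $X$ is primitive and generates $Q$, and $C$ is contained in the coinvariants.
\end{propo}

\begin{proof}
The coproducts of the generators lie in the subalgebra $E\ot R$ of $R\uot R$. The algebra map $\varrho$ sends $y\in C$ to $1\ot y$ and $x\in X$ to $\pi(x)\ot1+1\ot x$. Hence $\varrho(E)\subseteq Q\ot E$, and $(\id\ot\pi)\varrho$ induces an algebra map $Q\to Q\uot Q$ for which $\pi(X)$ is primitive. So $Q$ is a connected graded bialgebra, and therefore a Hopf algebra.
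\end{proof}

\section{Lyndon words and triangular braidings}

Let $A$ be a totally ordered alphabet. Each letter $a$ has a degree $|a|\ge1$, and there are finitely many letters of each degree. The degree $|w|$ of a word is the sum of the degrees of its letters. Words are ordered lexicographically. If $|p|=|p'|$ and $p<p'$, then $p$ is not a beginning of $p'$, and so $xpy<xp'y'$ for all words $x,y,y'$.

Let $L$ be the set of \emph{Lyndon words}, the nonempty words which are smaller than all their nonempty proper right factors. Each word is uniquely of the form $w=u_1^{n_1}\cdots u_k^{n_k}$ with $u_1>\dots>u_k$ in $L$ and $n_i\ge1$. We write $n_u(w)$ for the exponent of $u\in L$ in this decomposition. In the shuffle algebra over $\mathbb Q$, with product $\sh$, one has
\begin{equation}\label{eq:rad}
P_w:=\frac{u_1^{\sh n_1}\sh\cdots\sh u_k^{\sh n_k}}{n_1!\cdots n_k!}=w+\text{smaller words},
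\end{equation}
see \cite{Ra} or \cite[Thm.~6.1]{Re}. Let $p*q=q*p$ denote the largest shuffle of the words $p$ and $q$. Clearly $(ap)*q\ge a(p*q)$ for $a\in A$.

\begin{lemma}\label{lm:sh}
\begin{enumerate}
\item If $|p|=|p'|$ and $p<p'$, then $p*q<p'*q$.
\item If each Lyndon factor of $p$ is larger than each Lyndon factor of $q$, then $p*q=pq$, and only the concatenation gives this word.
\item If $u\in L$, then $u^i*u^j=u^{i+j}$, and only the shuffles which keep all copies of $u$ intact give this word.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p=xay$ and $p'=xby'$ with letters $a<b$. Take the part of $p*q$ which precedes this letter $a$, append $b$, and complete to a shuffle of $p'$ and $q$. This proves (1).

Define $w$ by $n_u(w)=n_u(p)+n_u(q)$. Then $P_p\sh P_q=\nu P_w$, where $\nu=\prod_u\binom{n_u(w)}{n_u(p)}$. By (1) and \eqref{eq:rad}, $P_p\sh P_q-p\sh q$ involves only words smaller than $p*q$. Hence $p*q=w$, and exactly $\nu$ shuffles give this word. In (2) and (3) the shuffles named already account for this number.
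\end{proof}

In this section $(R,c)$ is a connected graded braided Hopf algebra in the sense of \cite{Ta}, with $c(R(m)\ot R(n))=R(n)\ot R(m)$. No \YD structure is needed. Let $V_a\subseteq R(|a|)$, $a\in A$, be subspaces which together generate $R$. For $w=a_1\cdots a_n$ put $V^w=V_{a_1}\cdots V_{a_n}$ and
$$R^{\ge w}=\sum_{|v|=|w|,\ v\ge w}V^v,\qquad R^{>w}=\sum_{|v|=|w|,\ v>w}V^v,\qquad R_w=R^{\ge w}/R^{>w}.$$
Then $\bar R=\oplus_wR_w$ is an algebra with $R_pR_q=R_{pq}$. The class of $x\in V^w$ in $R_w$ is written $\bar x$. Further, let
$$r=\tau c,\qquad J_a=\sum_{b>a}V_bR,\qquad Z(p,q)=R^{\ge p}\ot R^{\ge q}+R^{>p}\ot R(|q|).$$

\begin{defin}
The family $(V_a)_{a\in A}$ is \emph{triangular} if for all $a,b\in A$ and $x\in V_a$
\begin{gather}
r^{\pm1}(V_a\ot V_b)\subseteq Z(a,b),\label{eq:T1}\\
\copr(x)-x\ot1-1\ot x\in J_a\ot R+R\ot J_a.\label{eq:T2}
\end{gather}
\end{defin}

Examples are given in Remark~\ref{re:ex}. We assume from now on that the family is triangular.

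\begin{lemma}\label{lm:br}
One has $r^{\pm1}(Z(p,q))\subseteq Z(p,q)$ for all words $p,q$. The map $c$ induces bijections $\bar c:R_p\ot R_q\to R_q\ot R_p$, which form a braiding of $\bar R$ compatible with its product.
\end{lemma}

\begin{proof}
The space $Z(p,q)$ is the sum of all $V^{p'}\ot V^{q'}$ with $|p'|=|p|$, $|q'|=|q|$ and $(p',q')\ge(p,q)$ in the lexicographic order on pairs. These spaces filter $R(|p|)\ot R(|q|)$ with quotients $R_p\ot R_q$. Filter triple tensor products in the same way. If $r^{\pm1}$ preserves the filtration on each pair of factors, then $r_{12}^{\pm1}$, $r_{13}^{\pm1}$ and $r_{23}^{\pm1}$ preserve the filtration of the triple product.

We show $r^{\pm1}(V^p\ot V^q)\subseteq Z(p,q)$ by induction on $|p|+|q|$. This is trivial if one word is empty, and it is \eqref{eq:T1} for two letters. Otherwise split one of the words into two nonempty words, and use
$$r(\mul\ot\id)=(\mul\ot\id)r_{13}r_{23},\qquad r(\id\ot\mul)=(\id\ot\mul)r_{13}r_{12},$$
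or the resulting formulas for $r^{-1}$. These two identities and the Yang--Baxter equation for $r$ pass to the quotients of the filtrations.
\end{proof}

The induction treats $r$ and $r^{-1}$ separately. So if all $V_a$ are finite dimensional, it suffices to require \eqref{eq:T1} for $r$.

The coproduct respects a different filtration of $R\ot R$. For a word $z$ let $\cF^{\ge z}$ be the sum of all $V^p\ot V^q$ with $|p|+|q|=|z|$ and $p*q\ge z$, and define $\cF^{>z}$ likewise. Choose a complement $C_w$ of $R^{>w}$ in $R^{\ge w}$ for each $w$. By Lemma~\ref{lm:sh}(1), $\cF^{\ge z}$ is the direct sum of the corresponding spaces $C_p\ot C_q$. Hence
$$\cF^{\ge z}/\cF^{>z}=\bigoplus_{p*q=z}R_p\ot R_q.$$

\begin{propo}\label{pr:cop}
Let $z=a_1\cdots a_n$ and $x_i\in V_{a_i}$. Then $\copr(x_1\cdots x_n)\in\cF^{\ge z}$. If $p*q=z$, then its class modulo $\cF^{>z}$ has the same component in $R_p\ot R_q$ as
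$$\Pi=(\bar x_1\ot1+1\ot\bar x_1)\cdots(\bar x_n\ot1+1\ot\bar x_n)\in\bar R\uot\bar R.$$
\end{propo}

\begin{proof}
By a lift of an element of $\bar R\ot\bar R$ we mean a sum of preimages in $V^p\ot V^q$ of its nonzero components in $R_p\ot R_q$. If $\Pi$ has a nonzero component in $R_p\ot R_q$, then $z$ is a shuffle of $p$ and $q$. So the lifts of $\Pi$ lie in $\cF^{\ge z}$ and are congruent modulo $\cF^{>z}$. We prove by induction on $n$ that $\copr(x_1\cdots x_n)$ is congruent to them. The case $n=0$ is trivial. Write $z=az'$, $x=x_1$ and $y=x_2\cdots x_n$.

By Lemma~\ref{lm:br}, $c(J_a\ot R)\subseteq R\ot J_a$. Hence $J_a\ot R+R\ot J_a$ is a right ideal of $R\uot R$. Its component of degree $|a|+|w|$ lies in $\cF^{>aw}$ for any word $w$. Thus \eqref{eq:T2} gives
$$\copr(xy)\equiv(x\ot1+1\ot x)\copr(y)\pmod{\cF^{>z}}.$$
Let $y'\in V^p$ and $y''\in V^q$. Then $(x\ot1)(y'\ot y'')\in V^{ap}\ot V^q$ represents $(\bar x\ot1)(\bar y'\ot\bar y'')$. By Lemma~\ref{lm:br}, $c(x\ot y')$ differs from a representative of $\bar c(\bar x\ot\bar y')$ in $V^p\ot V_a$ by an element of $R^{>p}\ot V_a+R\ot J_a$. Therefore $(1\ot x)(y'\ot y'')$ differs from a representative of $(1\ot\bar x)(\bar y'\ot\bar y'')$ in $V^p\ot V^{aq}$ by an element of $R^{>p}\ot V^{aq}+R\ot J_a$. By Lemma~\ref{lm:sh}(1) this difference lies in $\cF^{>a(p*q)}$, and both representatives lie in $\cF^{\ge a(p*q)}$.

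Consequently, left multiplication by $x\ot1+1\ot x$ maps $\cF^{>z'}$ into $\cF^{>z}$. It also maps a lift of the product of the last $n-1$ factors of $\Pi$ to a lift of $\Pi$, modulo $\cF^{>z}$. The induction hypothesis for $y$ completes the proof.
\end{proof}

In particular, $\copr$ induces maps $\copr_{p,q}:R_{p*q}\to R_p\ot R_q$. For $u\in L$ consider the subalgebra $R_{[u]}=\oplus_{n\ge0}R_{u^n}$ of $\bar R$. A tensor product of connected graded algebras over a totally ordered set is always taken in decreasing order, with almost all entries equal to $1$.

\begin{theor}\label{th:lyn}
Let $R$ be generated by a triangular family.
\begin{enumerate}
\item Multiplication $\bigotimes_{u\in L}R_{[u]}\to\bar R$ is bijective. For any linear sections $R_{u^n}\to R^{\ge u^n}$, the product of these sections is an isomorphism $\bigotimes_{u\in L}R_{[u]}\to R$ of graded vector spaces.
\item Each $R_{[u]}$ is a graded braided Hopf algebra with braiding $\bar c$ and coproduct $\sum_{i,j}\copr_{u^i,u^j}$. It is generated by the primitive space $R_u$ and projects onto $\cB(R_u)$.
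\item If all $V_a$ are finite dimensional, then $\eta(R,t)=\prod_{u\in L}\eta(R_{[u]},t)$, and each $\eta(R_{[u]},t)/\eta(\cB(R_u),t^{|u|})$ has nonnegative integer coefficients.
\end{enumerate}
\end{theor}

\begin{proof}
(1) Let $p,q$ be as in Lemma~\ref{lm:sh}(2). By Proposition~\ref{pr:cop}, $\copr_{p,q}$ is a left inverse of the surjective map $\mul:R_p\ot R_q\to R_{pq}$. By induction on $k$, multiplication $R_{u_1^{n_1}}\ot\dots\ot R_{u_k^{n_k}}\to R_{u_1^{n_1}\cdots u_k^{n_k}}$ is bijective for $u_1>\dots>u_k$. The second claim follows since the filtration of each $R(n)$ is finite.

(2) Proposition~\ref{pr:cop} and Lemma~\ref{lm:sh}(3) give, for $y_1,\dots,y_n\in R_u$,
$$\sum_{i+j=n}\copr_{u^i,u^j}(y_1\cdots y_n)=(y_1\ot1+1\ot y_1)\cdots(y_n\ot1+1\ot y_n).$$
So the algebra surjection from the braided tensor algebra $T(R_u)$ onto $R_{[u]}$ respects braidings and coproducts. Hence $R_{[u]}$ is a connected graded braided bialgebra. The kernel is a graded coideal in tensor degrees $\ge2$, and thus lies in the defining ideal of $\cB(R_u)$.

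(3) The product formula follows from (1). The kernel $I$ of $R_{[u]}\to\cB(R_u)$ is the image of the kernels of the quantum symmetrizers, so $\bar c(R_{[u]}\ot I)\subseteq I\ot R_{[u]}$. This implies \eqref{eq:lin}, which is all that was needed, besides the graded comodule structure, to prove $E\simeq Q\ot K$ in Proposition~\ref{pr:quot}.
\end{proof}

\begin{remar}\label{re:ex}
(i) In the setting of \cite{GH} the family $(V_{\bn i})$ is triangular. Brackets of type $v$ lie in $R^{\ge v}$ and span $R_v$ \cite[Lemma~2.18]{GH}. This gives surjections $Q_u\to R_{[u]}$, which for $\dim V<\infty$ are bijective by comparison of Hilbert series.

(ii) For a basis $(x_a)$ of $R(1)$ and $V_a=\bfi x_a$, Ufer's right triangular braidings satisfy \eqref{eq:T1}. For a left triangular braiding, replace $c$ and $\copr$ by $c^{-1}$ and $c^{-1}\copr$. All $R_{[u]}$ are then quotients of a polynomial ring in one variable, and one obtains the PBW basis of \cite{Uf}. Ungraded quotients of the tensor algebra are handled through the filtration by word length.

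(iii) Suppose that $H_0$ is a graded Hopf algebra, and that $V=R(1)$ is a finite dimensional graded \YD module which generates $R$. The homogeneous components of $V$, listed by decreasing degree, form a triangular family. Here $V$ may be irreducible, and the diagonal blocks of the braiding need not be of diagonal type.

(iv) Let $R$ be any connected graded Hopf algebra in $\yd$. Every generating family of subobjects $V_a$ is triangular, provided that $|a|>|b|$ implies $a<b$. Indeed, then $R(i)\subseteq J_a$ for $0<i<|a|$.

(v) In \eqref{eq:T1} one cannot replace $Z(a,b)$ by $R^{\ge a}\ot R$. The weaker condition holds for the three standard generators of the $12$-dimensional Nichols algebra over $\mathbb S_3$ \cite{MS}. There $R_u\ne0$ for $u=\bn1,\bn2,\bn3,\bn{23}$, so Theorem~\ref{th:lyn}(1) would give dimension at least $16$.
\end{remar}

\section{Hopf algebras with a chain of coideal subalgebras}

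In this section $R$ is any connected graded Hopf algebra in $\yd$ with $\dim R(n)<\infty$ for all $n$. By Zorn's lemma, each chain of coideal subalgebras is contained in a maximal one.

Fix a maximal chain $\cK$. A \emph{jump} is a pair $\lambda=(K_\lambda,E_\lambda)$ of consecutive members $K_\lambda\subsetneq E_\lambda$ of $\cK$. The set $\Lambda$ of jumps is totally ordered by inclusion of the $E_\lambda$. Let $n_\lambda$ be the least degree in which $K_\lambda$ and $E_\lambda$ differ, and put
$$M_\lambda=E_\lambda(n_\lambda)/K_\lambda(n_\lambda).$$
Let $B$ be the braided tensor product of the algebras $\cB(M_\lambda)$, $\lambda\in\Lambda$, with $M_\lambda$ in degree $n_\lambda$.

Let $\Gamma$ be the monoid of finitely supported maps $\Lambda\to\ndN_0$. Write $e<f$ if $e(\lambda)<f(\lambda)$ for the largest $\lambda$ at which $e$ and $f$ differ. This total order is compatible with addition. The algebra $B$ is $\Gamma$-graded by the spaces $B^e=\bigotimes_\lambda\cB^{e(\lambda)}(M_\lambda)$, where $\cB^m(M)$ is the image of $M^{\ot m}$.

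\begin{theor}\label{th:chain}
\begin{enumerate}
\item For each jump $\lambda$, the \YD module $M_\lambda$ is irreducible, $K_\lambda^+E_\lambda=E_\lambda K_\lambda^+$, and
$$E_\lambda/K_\lambda^+E_\lambda\simeq\cB(M_\lambda)$$
is a Hopf quotient of $E_\lambda$ with coinvariants $K_\lambda$.
\item For any graded linear sections $s_\lambda:\cB(M_\lambda)\to E_\lambda$, their ordered product $\phi:B\to R$ is bijective. For $E\in\cK$, it maps the product of the factors with $E_\lambda\subseteq E$ onto $E$. In particular,
$$\eta(R,t)=\prod_{\lambda\in\Lambda}\eta(\cB(M_\lambda),t^{n_\lambda}).$$
\item The spaces $F_e=\sum_{f\le e}\phi(B^f)$, $e\in\Gamma$, form an algebra filtration of $R$ in $\yd$, and $\phi$ induces an isomorphism $B\simeq\gr_FR$ of algebras in $\yd$.
\item Up to order and isomorphism, the family $(M_\lambda,n_\lambda)_{\lambda\in\Lambda}$ does not depend on $\cK$.
\end{enumerate}
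\end{theor}

\begin{proof}
(1) We drop the index $\lambda$. By maximality of $\cK$, no coideal subalgebra lies strictly between $K$ and $E$. Let $X$ be a subobject with $K(n)\subsetneq X\subseteq E(n)$. For $x\in X$, the choice of $n$ gives
$$\copr(x)-x\ot1-1\ot x\in\sum_{0<i<n}E(i)\ot R\subseteq K^+\ot R.$$
By Proposition~\ref{pr:ext}, $K$ and $X$ generate a coideal subalgebra. It must be $E$, and its component of degree $n$ is $X$. Thus $X=E(n)$, which shows that $M$ is irreducible.

The same proposition shows that $E/EK^+E$ is a Hopf quotient of $E$, generated by its primitive component of degree $n$. This component is $M$, because $E$ and $K$ agree in lower degrees. Composing with the projection onto $\cB(M)$, we obtain a Hopf quotient $E\to\cB(M)$. Its coinvariants form a coideal subalgebra which contains $K$ and differs from $E$. Hence they equal $K$. By Proposition~\ref{pr:quot}, the kernel of $E\to\cB(M)$ is $K^+E=EK^+$.

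(2) Fix $N$. The parts of degree $\le N$ of the members of $\cK$ form a finite chain $\bfi=W_0\subsetneq\dots\subsetneq W_k=\oplus_{n\le N}R(n)$. Let $K_i$ be the union of the members with part $W_{i-1}$, and $E_i$ the intersection of those with part $W_i$. Both belong to $\cK$ by maximality. The pairs $\lambda_i=(K_i,E_i)$, $1\le i\le k$, are exactly the jumps with $n_\lambda\le N$.

Let $B_i\subseteq B$ be the product of the factors indexed by $\lambda_1,\dots,\lambda_i$. In degrees $\le N$ we have $K_1=\bfi$, $K_{i+1}=E_i$, $E_k=R$ and $B_k=B$. By (1), Proposition~\ref{pr:quot} and induction on $i$, the map $\phi:B_i\to E_i$ is bijective in these degrees. Since $N$ is arbitrary, (2) follows.

(3) Put $F_{<e}=\sum_{f<e}F_f$. It suffices to prove, for $b\in B^e$, $b'\in B^f$ and $h\in H_0$, that
\begin{equation}\label{eq:err}
\begin{gathered}
\phi(b)\phi(b')-\phi(bb')\in F_{<e+f},\qquad h.\phi(b)-\phi(h.b)\in F_{<e},\\
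\phi(b)_{(-1)}\ot\phi(b)_{(0)}-b_{(-1)}\ot\phi(b_{(0)})\in H_0\ot F_{<e}.
\end{gathered}
\end{equation}
We work in degrees $\le N$ and prove this for $b,b'\in B_i$ by induction on $i$, starting with $B_0=\bfi$.

Let $M=M_{\lambda_i}$ and $s=s_{\lambda_i}$. The spaces $E^{(m)}=\varrho^{-1}(\cB^{\le m}(M)\ot E_i)$ form an algebra filtration of $E_i$ in $\yd$. By Proposition~\ref{pr:quot}, $E^{(m)}=s(\cB^{\le m}(M))K_i$, and the top component of $\varrho$ is an isomorphism
$$\bigoplus_{m\ge0}E^{(m)}/E^{(m-1)}\longrightarrow\cB(M)\uot K_i$$
of algebras in $\yd$, with inverse induced by $q\ot y\mapsto s(q)y$. Moreover, $E^{(m-1)}\subseteq F_{<g}$ in degrees $\le N$ whenever $g(\lambda_i)=m$. So it remains to check the analogue of \eqref{eq:err} for
$$\id\ot\phi:\cB(M)\uot B_{i-1}\to\cB(M)\uot K_i.$$
Action and coaction on both sides are diagonal, and the product is
$$(q\ot y)(q'\ot y')=q(y_{(-1)}.q')\ot y_{(0)}y'.$$
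Hence the claim follows from the induction hypothesis and the compatibility of the order of $\Gamma$ with addition.

(4) We argue with characters, in the spirit of \cite[Lemma~4.7]{HS10}. The Grothendieck ring of finite dimensional objects of $\yd$ is commutative, and the irreducible classes form a basis. By (3),
$$\sum_n[R(n)]t^n=\prod_{\lambda\in\Lambda}\sum_m[\cB^m(M_\lambda)]t^{mn_\lambda}.$$
Suppose that the factors with $n_\lambda<n$ are known. After division by them, the coefficient of $t^n$ is $\sum_{n_\lambda=n}[M_\lambda]$. This determines the factors with $n_\lambda=n$.
\end{proof}

Now let $H$ be any finite dimensional Hopf algebra, and let $H_0$ be the Hopf subalgebra generated by its coradical. The wedge powers of $H_0$ form a Hopf algebra filtration, and $\gr H=R\#H_0$ for a connected graded Hopf algebra $R$ in $\yd$ \cite{AC}. In general $R$ is not generated in degree one. Theorem~\ref{th:chain} gives the following.

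\begin{corol}\label{co:fd}
The Hopf algebra $H$ determines a finite family of irreducible objects $M_\lambda\in\yd$ such that $\gr H$ has an algebra filtration with associated graded algebra $B\#H_0$, where $B$ is a braided tensor product of the $\cB(M_\lambda)$. In particular, $\dim H=\dim H_0\prod_\lambda\dim\cB(M_\lambda)$.\hfill\qed
\end{corol}

\section{Lyndon factors of Nichols algebras}

Let $V=V_{\bn1}\oplus\dots\oplus V_{\bn d}\in\yd$ be finite dimensional, and let $R$ be a connected graded Hopf algebra generated by $R(1)=V$. We recall the factors of \cite{GH}. Put $[x,y]=xy-\mul c^{-1}(x\ot y)$. Let $V_{[\bn i]}=V_{\bn i}$, and let $V_{[u]}=[V_{[v]},V_{[w]}]$ if $u=vw\in L$ and $w$ is the longest proper right factor of $u$ in $L$. Let $E_u$ and $C_u$ be the subalgebras generated by the $V_{[v]}$ with $v\ge u$ and $v>u$, respectively. The \emph{Lyndon factors} of $R$ are the algebras $Q_u=E_u/E_uC_u^+E_u$. By \cite[Prop.~3.6, Cor.~3.18]{GH},
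\begin{equation}\label{eq:GH}
\begin{gathered}
\copr(x)\in x\ot1+1\ot x+C_u^+\ot R\quad\text{for }x\in V_{[u]},\\
\eta(R,t)=\prod_{u\in L}\eta(Q_u,t).
\end{gathered}
\end{equation}
By Proposition~\ref{pr:ext}, $Q_u$ is a Hopf quotient of the coideal subalgebra $E_u$. Let $K_u$ be its coinvariants.

\begin{remar}\label{re:ref}
Since $E_v\subseteq K_u\subseteq E_u$ for $v>u$, these algebras form a chain. Extend it to a maximal one. By Theorem~\ref{th:chain}(2), the jumps between $K_u$ and $E_u$ contribute the factor $\eta(E_u,t)/\eta(K_u,t)=\eta(Q_u,t)$ to $\eta(R,t)$. By \eqref{eq:GH} there are no other jumps. Thus Theorem~\ref{th:chain} refines the factorization of \cite{GH}.
\end{remar}

We shall use reflections, introduced in \cite{AHS}, in the form given by Heckenberger and Schneider. Note that $N$ need not be irreducible.

\begin{theor}[{\cite[\S8]{HS13b}, \cite[\S\S12.4, 13.4]{HS20}}]\label{th:refl}
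Let $N,M_1,\dots,M_l\in\yd$ be finite dimensional, with all $M_j$ irreducible. Let $K$ be the algebra of right coinvariants of the projection of $B=\cB(N\oplus M_1\oplus\dots\oplus M_l)$ onto $\cB(N)$. Assume that for each $j$ there is a largest $m_j$ with $M_j'=(\ad N)^{m_j}(M_j)\ne0$. Then all $M_j'$ are irreducible, and
$$B'=\cB(N^*\oplus M_1'\oplus\dots\oplus M_l')\simeq K\ot\cB(N^*)\quad\text{in }\yd.$$
There is an injective morphism $T:K\to B'$ in $\yd$ with the following property. If $E\subseteq B$ is a right coideal subalgebra in $\yd$ containing $N$, then $E\simeq(E\cap K)\ot\cB(N)$, and $T(E\cap K)$ is a right coideal subalgebra of $B'$.\hfill\qed
\end{theor}

\begin{theor}\label{th:yes}
Let $V$ be semisimple and $R=\cB(V)$. If $Q_u\ne\bfi$ for only finitely many $u$, for example if $\dim R<\infty$, then all $Q_u$ are Nichols algebras.
\end{theor}

\begin{proof}
Decompose each $V_{\bn i}$ into irreducible objects. Give the resulting $\theta$ summands of $V$ the standard basis vectors of $\ndZ^\theta$ as degrees. Replace $H_0$ by $H_0\ot\bfi\ndZ^\theta$, where $\bfi\ndZ^\theta$ acts trivially and coacts by the degree. This changes neither the braiding nor the $Q_u$. Now all subobjects are $\ndZ^\theta$-graded and all morphisms are homogeneous. In this proof, degrees and Hilbert series refer to $\ndZ^\theta$. Proposition~\ref{pr:quot} holds for this grading, since the projection in its proof can be chosen homogeneous. We write $\bar\eta$ for the Hilbert series with all degrees negated.

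Let $u_1>\dots>u_k$ be the words with $Q_u\ne\bfi$. Put $Q_i=Q_{u_i}$, $E_i=E_{u_i}$ and $E_0=\bfi$. By Remark~\ref{re:ref}, $E_k=R$, and the coinvariants of $E_i\to Q_i$ are $E_{i-1}$.

We construct, for $0\le i<k$, a Nichols algebra $B_i=\cB(M_1\oplus\dots\oplus M_\theta)$ with the following properties. The $M_j$ depend on $i$.
\begin{enumerate}
\item[(a)] The $M_j$ are finite dimensional and irreducible, and their degrees $\gamma_j$ form a basis of $\ndZ^\theta$.
\item[(b)] $\eta(B_i)=\prod_{l\le i}\bar\eta(Q_l)\prod_{l>i}\eta(Q_l)$, where all factors are supported in $\sum_j\ndN_0\gamma_j$.
\item[(c)] There is an inclusion preserving map $E\mapsto E^\sharp$, from the coideal subalgebras of $R$ containing $E_i$ to those of $B_i$, with $\eta(E)=\eta(E^\sharp)\eta(E_i)$.
\end{enumerate}
Take $B_0=R$. Given $B_i$, we show that $Q=Q_{i+1}$ is a Nichols algebra, and then construct $B_{i+1}$.

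Suppose that $Q$ has nonzero primitive elements of degree $\gamma$. Let $P$ be the Hopf subalgebra generated by all of them, and let $E=(E_{i+1})_P$. By Proposition~\ref{pr:quot} and (c), $\eta(E^\sharp)=\eta(P)$. Thus $E^\sharp\ne\bfi$, and its degrees lie in $\ndN_0\gamma$. A nontrivial coideal subalgebra contains a nonzero primitive element, so by (a) $E^\sharp$ contains some $M_j$. Then $\gamma_j\in\ndN\gamma$. As $\gamma_j$ is part of a basis, $\gamma=\gamma_j$.

Hence the degrees of the primitive elements of $Q$ are the $\gamma_j$ with $j$ in some set $J$, and $N=\oplus_{j\in J}M_j\subseteq E_{i+1}^\sharp$. The algebra $Q$ is generated by primitive elements, and the $\gamma_j$ are linearly independent. So $(Q^+)^2$ vanishes in the degrees $\gamma_j$, and it contains no nonzero primitive element. Therefore $Q$ is a Nichols algebra.

Since $\eta(E_{i+1}^\sharp)=\eta(Q)$ is supported in $\sum_{j\in J}\ndN_0\gamma_j$, we have $E_{i+1}^\sharp=\cB(N)$. Let $K$ be the right coinvariants of $B_i\to\cB(N)$. Then $B_i\simeq K\ot\cB(N)$, and (b) gives
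\begin{equation}\label{eq:K}
\eta(K)=\prod_{l\le i}\bar\eta(Q_l)\prod_{l>i+1}\eta(Q_l).
\end{equation}
Let $h$ be the linear form with $h(\gamma_j)=0$ for $j\in J$ and $h(\gamma_j)=1$ otherwise. It is positive on all nonzero degrees of $K$, and hence on those of each factor in \eqref{eq:K}. There are finitely many factors, and each $Q_l$ is finitely generated. So the part of $K$ on which $h=1$ is finite dimensional. It contains the direct sum of all $(\ad N)^m(M_j)$ with $m\ge0$ and $j\notin J$.

Thus Theorem~\ref{th:refl} applies to $N$ and the $M_j$, $j\notin J$. Let $B_{i+1}=B'$. Its irreducible generating modules have the degrees $-\gamma_j$ for $j\in J$, and degrees in $\gamma_j+\sum_{l\in J}\ndZ\gamma_l$ for $j\notin J$. This gives (a). Property (b) follows from \eqref{eq:K} and $\eta(\cB(N^*))=\bar\eta(\cB(N))=\bar\eta(Q)$. For (c), use $E\mapsto T(E^\sharp\cap K)$.
\end{proof}

Both hypotheses are needed. The first example below is elementary and probably known; the other two are the point of the theorem.

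\begin{theor}\label{th:no}
In each of the following cases there is a finite dimensional $V=V_{\bn1}\oplus V_{\bn2}$ such that the Lyndon factor $Q_{\bn{12}}$ of $R=\cB(V)$ is not a Nichols algebra.
\begin{enumerate}
\item $\operatorname{char}\bfi\ne2$, $H_0=\bfi[\ndZ/2]$, and $V$ is semisimple.
\item $\operatorname{char}\bfi=p>0$, $H_0=\bfi[(\ndZ/p)^4]$, and $\dim R<\infty$.
\item $\operatorname{char}\bfi=0$, and $R$ has polynomial growth and only finitely many nontrivial Lyndon factors.
\end{enumerate}
\end{theor}

\begin{proof}
A Lyndon word $v>\bn{12}$ in two letters ends with $\bn2$, has no factor $\bn{11}$, and is not a power of $\bn{12}$. So it contains more letters $\bn2$ than $\bn1$. By the $\ndZ^2$-grading, $Q_{\bn{12}}$ is therefore isomorphic to the subalgebra of $R$ generated by $V_{[\bn{12}]}$. It suffices to find an element of $V_{[\bn{12}]}^{\ot2}$ which is killed by $\id+c$ and has nonzero product in $R$. We detect products with the algebra map
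$$\psi=(\pi_{\bn2}\ot\pi_{\bn1})\copr:R\to\cB(V_{\bn2})\uot\cB(V_{\bn1}),$$
where $\pi_{\bn i}:R\to\cB(V_{\bn i})$ are the projections.

For (1), let $g$ generate $\ndZ/2$. Let $V_{\bn1}=\bfi x$ have degree $1$ and $V_{\bn2}=\bfi y$ degree $g$, with $g.x=-x$ and $g.y=y$. Then $v=[x,y]=xy+yx$ satisfies $c(v\ot v)=-v\ot v$ and $\psi(v^2)=4y^2\ot x^2\ne0$.

We treat (2) and (3) together. Define a commutative algebra $D$ and $\omega\in D\ot D$ by
\begin{align*}
D&=\bfi[z]/(z^2),&\omega&=1\ot z&&\text{in case (2)},\\
D&=\bfi[z]/(z^4),&\omega&=z\ot z^3+z^2\ot z^2+z^3\ot z&&\text{in case (3)}.
\end{align*}
In both cases, with the usual leg notation,
\begin{equation}\label{eq:om}
\omega^2=0,\qquad\omega_{12}\omega_{13}=\omega_{12}\omega_{23},\qquad\omega_{12}\omega_{13}\omega_{34}\ne0.
\end{equation}
This is clear in case (2). In case (3), one has $(z\ot1)\omega=(1\ot z)\omega$, and the last product is $(z^3)^{\ot4}$.

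Let $a_{12}=a_{23}=a_{34}=1$ and $a_{13}=-1$, and let all other $a_{ij}$, $1\le i,j\le4$, be zero. Let $X_1,\dots,X_4$ be copies of $D$. In case (2), let $g_1,\dots,g_4$ generate the group, give $X_i$ the degree $g_i$, and let $g_i$ act on $X_j$ by $1+a_{ij}z$. In case (3), let $H_0$ be the polynomial ring in $h_{ik}$, $1\le i\le4$, $1\le k\le3$, with $\copr(h_{ik})=\sum_{l=0}^kh_{il}\ot h_{i,k-l}$ and $h_{i0}=1$. Let it coact on $X_i$ by $x\mapsto\sum_{k=0}^3h_{ik}\ot z^kx$, and let $h_{ik}$, $k\ge1$, act on $X_j$ by $a_{ij}z^{4-k}$.

In both cases $H_0$ is commutative and cocommutative, and the action commutes with the coaction. So $X_i\in\yd$, and
$$c(x\ot y)=\tau\big((1+a_{ij}\omega)(x\ot y)\big)\qquad\text{for }x\in X_i,\ y\in X_j.$$
Put $V_{\bn1}=X_1\oplus X_3$ and $V_{\bn2}=X_2\oplus X_4$.

\emph{The factor $Q_{\bn{12}}$.} Let $x_i=1\in X_i$, $v=[x_1,x_2]$ and $w=[x_3,x_4]$. On $X_1\ot X_2$ and on $X_3\ot X_4$ the bracket is the ordinary commutator, and
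$$(\id+c)(x\ot y-y\ot x)=\tau(\omega(x\ot y))=\psi([x,y]).$$
In particular, the bracket vanishes on the annihilator of $\omega$.

Identify any ordered tensor product of $X_1,\dots,X_4$ with $D^{\ot4}$, placing $X_i$ in position $i$. The braiding of $X_1\ot X_2$ with $X_3\ot X_4$ is multiplication by $(1-\omega_{13})(1+\omega_{23})$. By \eqref{eq:om}, this element is $1$ modulo the annihilator of $\omega_{12}$. Since the bracket is a morphism, $c(v\ot w)=w\ot v$. Also $c(w\ot v)=v\ot w$, because $a_{ij}=0$ for $i>j$. So $\id+c$ kills $v\ot w-w\ot v$.

Now apply $\psi$ to $vw$ and $wv$, then apply the coproduct in each of the two tensor factors, and take the component in $(X_4\ot X_2)\ot(X_3\ot X_1)$. Since $a_{14}=a_{24}=a_{32}=0$, the results are $\omega_{12}\omega_{34}(1-\omega_{13})$ and $\omega_{12}\omega_{34}$. They differ by \eqref{eq:om}. Hence $vw\ne wv$, and $Q_{\bn{12}}$ is not a Nichols algebra.

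\emph{The size of $R$.} The space $R(n)$ is isomorphic to the image of the quantum symmetrizer. On $X_{i_1}\ot\dots\ot X_{i_n}$ the symmetrizer is
$$\sum_{\sigma\in\mathbb S_n}\sigma\prod_{k<l,\ \sigma(k)>\sigma(l)}(1+a_{i_ki_l}\omega_{kl})=\sum_GS_G,$$
where $\sigma$ moves the $k$-th factor to position $\sigma(k)$. Here $G$ runs over the graphs on $\{1,\dots,n\}$, with edges written $(k,l)$, $k<l$, and
$$S_G=\Big(\sum_{\sigma\text{ inverts all edges of }G}\sigma\Big)\prod_{(k,l)\in G}a_{i_ki_l}\omega_{kl}.$$
On a pure tensor, $S_G$ is the ordinary commutative shuffle product of the corresponding expressions for the connected components of $G$.

In case (2), suppose that $S_G\ne0$. Then each $l$ lies in at most one edge $(k,l)$ with $k<l$, since $z^2=0$, and $i_k<i_l$ for every edge. Thus $G$ is a rooted forest, with $k$ the parent of $l$, and paths from a root have at most four vertices. Up to sign, the value of $S_G$ on a pure tensor is the sum of those rearrangements of a tensor $y_1\ot\dots\ot y_n$ in which each vertex stands to the right of its children. For a tree, this is the shuffle product of the sums for the subtrees at the children of the root, tensored on the right with the entry of the root.

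Let $W_0=\bfi$, and let $W_{j+1}$ be the subalgebra of the ordinary shuffle algebra generated by $W_j\ot V$. We have shown that all symmetrizers have image in $W_4$. The $p$-th shuffle power of a nonempty word is divisible by $p!$. So in characteristic $p$ every finitely generated subalgebra of the shuffle algebra is finite dimensional. By induction $\dim W_4<\infty$, which proves (2).

In case (3), a connected component with $m$ vertices has at least $m-1$ edges. Its product of $\omega$'s has degree at least $4(m-1)$ in $D^{\ot m}$, whose top degree is $3m$. So $S_G=0$ unless all components have at most four vertices. Therefore $R$ embeds, as a graded vector space, into the commutative shuffle subalgebra generated by the $V^{\ot m}$ with $m\le4$. Hence $R$ has polynomial growth.

Finally, the flags $(z^kX_i)_k$ show that all composition factors of $V$ are trivial \YD modules. So each $Q_u\ne\bfi$ has a primitive element $y\ne0$ of degree $|u|$ with $c(y\ot y)=y\ot y$. In characteristic $0$ all powers of $y$ are nonzero. By \eqref{eq:GH}, the existence of $m$ nontrivial factors forces $\sum_{i\le n}\dim R(i)$ to grow at least like $n^m$. So $m$ is bounded, and (3) follows.
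\end{proof}

\begin{oppro}\
\begin{enumerate}
\item Theorems~\ref{th:yes} and \ref{th:no} do not decide the case where $\operatorname{char}\bfi=0$, $\dim\cB(V)<\infty$ and $V$ is not semisimple. A counterexample would give a finite dimensional pre-Nichols algebra in characteristic $0$ which is not a Nichols algebra. It would thus refute the extension to arbitrary $H_0$ of the generation conjecture of Andruskiewitsch and Schneider \cite{AS}.
\item Corollary~\ref{co:fd} gives no information if $H$ is generated by its coradical. Is there a factorization of such Hopf algebras?
\end{enumerate}
\end{oppro}

\end{document}
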